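\documentclass[envcountsame]{llncs}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\lcw}{lcw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\live}{live}
\newcommand{\NP}{{\sf NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1. }{\em #2}\\}
\newcommand{\thmcase}[2]{\medskip\noindent{\bf Case #1: }{\em #2}\\}

\title{Computing the Clique-Width of Unit Interval Graphs up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Unit interval graphs form a minimal hereditary class of unbounded clique-width, and it is a long-standing question whether their clique-width can be computed in polynomial time.
Fellows, Rosamond, Rotics and Szeider proved that for general graphs it is \NP-hard even to achieve a constant additive error.
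We give a polynomial-time algorithm that constructs, for every unit interval graph~$G$, an expression with at most $\cw(G)+8$ labels.
This expression is linear, so clique-width and linear clique-width differ by at most~$8$ on this class.
We first show that, up to an additive constant, the clique-width equals the cost of sweeping a closed curve across a cylinder with obstacles.
We then compute an optimal sweep with a rewriting system of polynomial size.
Whether the additive error can be removed remains open.
\end{abstract}

\section{Introduction}\label{s-intro}

Many \NP-complete problems can be solved efficiently on graphs that are given by a clique-width expression with few labels~\cite{CMR00}.
This has prompted a systematic search for hereditary classes of bounded clique-width; see the survey of Dabrowski, Johnson and Paulusma~\cite{DJP19} and, for $H$-free chordal graphs, the classification of Brandst\"adt, Dabrowski, Huang and Paulusma~\cite{BDHP17}.

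Much less is known about finding good expressions when the clique-width is not bounded.
Fellows, Rosamond, Rotics and Szeider~\cite{FRRS09} proved that, unless ${\sf P}=\NP$, no polynomial-time algorithm computes the clique-width of a graph, even up to an additive constant.
The approximation algorithm of Oum and Seymour~\cite{OS06} and a recent $2$-approximation algorithm~\cite{FPT26} take time exponential in the clique-width.

Both~\cite{BDHP17} and~\cite{DJP19} single out unit interval graphs as a very restricted class for which the complexity of computing clique-width is unknown.
Golumbic and Rotics~\cite{GR00} showed that this class has unbounded clique-width, and Lozin~\cite{Lo11} showed that none of its proper hereditary subclasses does.
The clique-width has been determined for two highly regular families of unit interval graphs, namely large path powers~\cite{HMPR16} and full bubble model graphs~\cite{MR15}.
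For arbitrary unit interval graphs there are upper bounds, for instance in terms of the independence number~\cite{HMP09}, but these can be far from the true value.

\subsection{Notation}
A {\em unit interval graph} is the intersection graph of a finite family of real intervals of length~$1$.
We write $N(v)$ for the neighbourhood of a vertex~$v$.
Two vertices $u,v$ are {\em twins} if $N(u)\cup\{u\}=N(v)\cup\{v\}$.
The clique-width and the linear clique-width of~$G$ are denoted by $\cw(G)$ and $\lcw(G)$.
For integers $a,b$, the intervals $[a,b]$, $(a,b]$ and so on consist of integers.

\subsection{Research Goal and Motivation}
Our goal is to determine the clique-width of an arbitrary unit interval graph as precisely as possible in polynomial time. There are three reasons for this.

\medskip\noindent
{\em 1. Find nearly optimal expressions in a class of unbounded clique-width.}

\medskip\noindent
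The running time of a dynamic program over an expression is usually at least exponential in the number of labels, so an additive guarantee is worth much more than a multiplicative one.
By Lozin's theorem, unit interval graphs are a minimal class for which this question arises.

\medskip\noindent
{\em 2. Explain what determines the clique-width of a unit interval graph.}

\medskip\noindent
These graphs are a basic source of unbounded clique-width. For example, they account for the unboundedness of claw-free chordal graphs in~\cite{BDHP17}.
The lower bounds in~\cite{GR00,HMPR16,MR15} are tailored to regular grids of vertices.
We want one that is nearly tight for every graph in the class.

\medskip\noindent
{\em 3. Compare clique-width with linear clique-width.}

\medskip\noindent
Linear clique-width is unbounded already on graphs of clique-width~$2$~\cite{GW05}.
Meister and Rotics~\cite{MR15} determined both parameters for full bubble model graphs, and it is natural to ask how much branching can save on unit interval graphs in general.

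\subsection{Our Results}
Our main result is the following.

\begin{theorem}\label{t-main}
There is a polynomial-time algorithm that, given a unit interval graph~$G$, constructs a linear expression of~$G$ with at most $\cw(G)+8$ labels.
In particular, $\cw(G)\leq\lcw(G)\leq\cw(G)+8$.
\end{theorem}

The degree of the polynomial does not depend on $\cw(G)$.
Theorem~\ref{t-main} settles the question from~\cite{BDHP17,DJP19} up to an additive constant; it does not give the exact value.

In Section~\ref{s-prelim} we place the vertices of~$G$ on a cylinder, following the bubble model of Heggernes, Meister and Papadopoulos~\cite{HMP09}, and define the {\em sweep number} $\sw(G)$.
Informally, this is the least cost at which a closed curve can be moved from one end of the cylinder to the other.

\begin{theorem}\label{t-sweep}
Let~$G$ be a connected unit interval graph with at least three vertices and no twins. Then $\sw(G)-6\leq\cw(G)\leq\lcw(G)\leq\sw(G)+1$.
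\end{theorem}

The first inequality is the hard one, and we prove it in Section~\ref{s-lower}.
In Section~\ref{s-alg} we prove a general result that yields $\sw(G)$ exactly.
A function~$f$ on a product of chains is {\em submodular} if $f(W\wedge W')+f(W\vee W')\leq f(W)+f(W')$, where $\wedge$ and~$\vee$ are the coordinatewise minimum and maximum.

\begin{theorem}\label{t-words}
Let $n\geq 3$. For $i\in\Z_n$ let $L_i$ be a finite chain and let $g_i:L_i\times L_{i+1}\to\Z_{\geq 0}$ be submodular. Put $f(W)=\sum_{i\in\Z_n}g_i(W_i,W_{i+1})$.
Given~$h$, we can decide whether the least element of $\prod_i L_i$ can be turned into the greatest by moving one coordinate at a time to a neighbouring element of its chain, while keeping $f\leq h$.
If so, we can find such a sequence of moves in which no coordinate decreases.
The running time is polynomial in~$n$, the sizes of the chains and the largest value of the~$g_i$.
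\end{theorem}

This is an instance of the submodular percolation of Brightwell and Winkler~\cite{BW09}, who proved that backward moves are never needed.
It is closely related to the homotopy height of plane graphs, which is known to be in \NP~\cite{CMO18}, to have a logarithmic approximation~\cite{HNSS16} and to be computable in polynomial time for duals of trees~\cite{OP22}.
Our proof borrows three ideas: the uncrossing argument of Bienstock and Seymour~\cite{BS91}, the completion procedure of Knuth and Bendix~\cite{KB70}, and the counting of factors of words by their two-sided extensions, as in Cassaigne~\cite{Ca97}.
Its main new ingredient is that only polynomially many rewriting rules are needed.

In Section~\ref{s-main} we deduce Theorems~\ref{t-main} and~\ref{t-sweep}, and in Section~\ref{s-con} we list some open problems.

\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple. We first give two lemmas on expressions and then define the sweep number.

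\subsection{Clique-width}
A {\em $k$-expression} builds a graph whose vertices carry labels from $\{1,\ldots,k\}$.
The permitted operations are to create a labelled vertex, to take a disjoint union, to join all vertices with one label to all vertices with another, and to change one label into another.
The expression is {\em linear} if one operand of each union is a single vertex.
Then $\cw(G)$ and $\lcw(G)$ are the least~$k$ for which~$G$ has a $k$-expression and a linear $k$-expression, respectively.
Deleting vertices does not increase clique-width.

Let $G=(V,E)$ and $X\subseteq V$.
A vertex of~$X$ is {\em dead} if it has no neighbour outside~$X$.
Two vertices $x,x'\in X$ are {\em alike in~$X$} if $N(x)\setminus X=N(x')\setminus X\neq\emptyset$.
This partitions the vertices of~$X$ that are not dead into {\em live classes}, and $\live(X)$ denotes their number.

\begin{lemma}\label{l-order}
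From an ordering of~$V$ in which every initial segment~$X$ has $\live(X)\leq q$, we can construct a linear $(q+2)$-expression of~$G$ in polynomial time.
\end{lemma}
\begin{proof}
Use one label for each live class of the current segment and one for its dead vertices.
Create the next vertex with a spare label and join it to the classes of its neighbours.
Then merge labels to obtain the classes of the new segment. \qed
\end{proof}

\begin{lemma}\label{l-tree}
Let $G=(V,E)$ be connected and let $k=\cw(G)$.
There is a rooted binary tree whose nodes are subsets of~$V$ inducing connected subgraphs, whose root is~$V$ and whose leaves are singletons, with the following property.
Every internal node~$X$ is the disjoint union of its two children and has a labelling with at most~$k$ labels such that
\begin{enumerate}
\item[$(*)$] if $x,x'\in X$ have the same label and~$w$ is a neighbour of~$x$ outside the child containing~$x$, then~$w$ is a neighbour of~$x'$.
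\end{enumerate}
\end{lemma}
\begin{proof}
Consider a union in a $k$-expression, with operands $Y$ and~$Z$, and the labels at that moment.
These satisfy~$(*)$, since the edge~$xw$ is created later by a join, which also creates~$x'w$.

Each component of $G[Y\cup Z]$ is a union of components $C_1,\ldots,C_r$ of $G[Y]$ and~$G[Z]$.
Order these so that every $C_1\cup\cdots\cup C_j$ induces a connected subgraph, and add them one at a time.
Give each new node the restriction of the labelling.
A neighbour of $x\in C_i$ that lies outside~$C_i$ also lies outside the operand containing~$x$, so~$(*)$ is preserved.
Doing this for every union gives the tree. \qed
\end{proof}

By~$(*)$, vertices of a child~$Y$ that have the same label have the same neighbours outside~$Y$. In particular, $\live(Y)\leq k$.

\subsection{Fronts and the Sweep Number}\label{s-fronts}
Until the end of Section~\ref{s-lower}, let $G=(V,E)$ be a connected unit interval graph with $n\geq 3$ vertices and no twins.
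A representation by intervals $[x_v,x_v+1]$ can be computed in polynomial time~\cite{CKNOS95}.
After a small perturbation, the numbers~$x_v$ have distinct fractional parts.
Let $r_v\in[0,n-1]$ be the rank of the fractional part of~$x_v$, and identify~$v$ with the integer $n\lfloor x_v\rfloor+r_v$.
After a translation we have the following.
\begin{quote}
The set $V\subseteq[0,n^2]$ contains~$0$ and exactly one integer from each residue class modulo~$n$. Distinct $u,v\in V$ are adjacent if and only if $|u-v|<n$.
\end{quote}
We fix such a representation.
The {\em left end} of~$v$ is the integer~$v$ and its {\em right end} is $v+n$.
All $2n$ ends are distinct, and~$w$ is adjacent to~$v$ if and only if~$w$ has an end in $(v,v+n)$.
Put $t^+=\max V+n+1$.

For $i\in\Z$, let~$d_i$ be the integer for which $i+d_in$ is a right end, so that $d_{i+n}=d_i-1$.
A {\em front} is a sequence of integers $\varphi=(\varphi_i)_{i\in\Z}$ with $\varphi_{i+n}=\varphi_i-1$ and $\varphi_i\neq d_i$ for all~$i$.
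It determines the set
$$S(\varphi)=\{i+cn \;|\; i,c\in\Z,\ c<\varphi_i\}.$$
If $t\in S(\varphi)$ then $t-n\in S(\varphi)$.
As $\varphi_i\neq d_i$, the set $S(\varphi)$ contains both ends or neither end of each vertex.
The {\em cost} of~$\varphi$ is the number of maximal intervals of $S(\varphi)$, which is
$$|\varphi|=\sum_{i=0}^{n-1}\max\{\varphi_i-\varphi_{i+1},0\}\geq 1.$$
Let $\varphi^-$ and~$\varphi^+$ be the fronts with $S(\varphi^-)=(-\infty,0)$ and $S(\varphi^+)=(-\infty,t^+)$. Both have cost~$1$.

Two fronts are {\em $K$-equivalent} if they are joined by a sequence of fronts of cost at most~$K$ in which consecutive members differ on only one residue class of indices.
The {\em sweep number} $\sw(G)$ is the least~$K$ for which $\varphi^-$ and~$\varphi^+$ are $K$-equivalent.

\begin{lemma}\label{l-front}
If~$\varphi$ is a front and $X=V\cap S(\varphi)$ then $\live(X)\leq|\varphi|-1$.
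\end{lemma}
\begin{proof}
Let $u<v$ be vertices of~$X$ whose right ends lie in the same interval of $S(\varphi)$.
Then $S(\varphi)$ contains $[u+n,v+n]$ and $[u,v]$, so no vertex outside~$X$ has an end in either.
Hence $u$ and~$v$ have the same neighbours outside~$X$.
A vertex whose right end lies in the unbounded interval is dead. \qed
\end{proof}

\section{A Lower Bound on the Clique-width}\label{s-lower}

In this section we prove that $\sw(G)\leq\cw(G)+6$. Put
$$k=\cw(G),\qquad \beta=k+4,\qquad K=\beta+2.$$
Call a front of cost at most~$K$ {\em late} if it is not $K$-equivalent to~$\varphi^-$. We must show that~$\varphi^+$ is not late.
To do so, we count the late curves on the boundary of a vertex set, with signs, and show that this count is zero at every node of the tree from Lemma~\ref{l-tree}.

\subsection{Walks on a Cylinder}
Tile the plane with unit squares, and let the square with lower left corner $(c,i)$ stand for the integer $i+cn$. This square lies in {\em row}~$i$.
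Identifying points that differ by a multiple of $(-1,n)$ gives a cylinder whose {\em cells} are the integers.
The cell~$t$ lies below $t+1$ and to the left of $t+n$.

A {\em walk} follows the grid lines in unit steps. Its {\em length} is the number of its horizontal steps.
It is {\em legal} if it never runs between the two ends of a vertex, that is, if its lifts to the plane never cross a row~$i$ at abscissa~$d_i$.
A lift of a closed walk ends at its starting point plus $w\cdot(-1,n)$, where~$w$ is the {\em winding number} of the walk.
We write $\gamma^{-1}$ for the reverse of~$\gamma$.

Let~$\gamma$ be a legal closed walk with $w\geq 1$, and choose a starting point on it.
A lift that starts at height~$y$ crosses the rows $y,\ldots,y+n-1$ for the first time in this order.
The abscissae of these first crossings define a front, which we call a {\em front of~$\gamma$}.

We bound costs as follows.
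Suppose that the values $\psi_y,\ldots,\psi_{y+n-1}$ of a front occur in this order in a sequence of integers that goes from some~$x$ to $x-w$, where $w\geq1$, and has total variation~$T$.
Then the triangle inequality gives
\begin{equation}\label{e-tv}
2|\psi|-1=\sum_{i=y}^{y+n-1}|\psi_i-\psi_{i+1}|\leq T+w-1.
\end{equation}

\begin{lemma}\label{l-rebase}
If~$\gamma$ is a legal closed walk of length at most~$2\beta$ with winding number $1$ or~$2$, then all fronts of~$\gamma$ have cost at most~$K$ and are $K$-equivalent.
\end{lemma}
\begin{proof}
The bound on the cost follows from~(\ref{e-tv}).
Move the starting point forward by one step along an infinite lift of~$\gamma$.
A horizontal step does not change the front.
After a vertical step, $n-1$ of the~$n$ rows that define the front are the same as before and keep their first crossings. \qed
\end{proof}

For such a walk with winding number~$w$, put $\Phi(\gamma)=w$ if its fronts are late and $\Phi(\gamma)=0$ otherwise.
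Put $\Phi(\gamma^{-1})=-\Phi(\gamma)$, and put $\Phi(\gamma)=0$ for walks with winding number~$0$.

\begin{lemma}\label{l-theta}
Let $\pi_1,\pi_2,\pi_3$ be legal walks with a common first point and a common last point, of total length at most~$2\beta$.
Suppose that a lift of~$\pi_1$ starts and ends at the same abscissa, and that each $\pi_i\pi_j^{-1}$ has winding number in $[-2,2]$. Then
$$\Phi(\pi_1\pi_2^{-1})+\Phi(\pi_2\pi_3^{-1})+\Phi(\pi_3\pi_1^{-1})=0.$$
\end{lemma}
\begin{proof}
There are integers $h_1,h_2,h_3$ such that $\pi_i\pi_j^{-1}$ has winding number $h_i-h_j$.
It suffices to show that the walks $\pi_i\pi_j^{-1}$ with $h_i>h_j$ have $K$-equivalent fronts.
Choose one of them with $h_i-h_j$ maximum.
Each of the others shares $\pi_i$ or~$\pi_j^{-1}$ with it.
So, by Lemma~\ref{l-rebase}, it suffices to compare two closed walks $\sigma\pi$ and~$\sigma\pi'$ with positive winding numbers, where $\sigma,\pi,\pi'$ are our three walks, some of them reversed.

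Let $\varphi$ and~$\varphi'$ be their fronts, taken from the first point of~$\sigma$, at height~$y$ say.
They agree on those of the rows $y,\ldots,y+n-1$ that~$\sigma$ crosses.
Change $\varphi'$ into~$\varphi$ in rows $y,y+1,\ldots$ in turn.
The values of each intermediate front~$\psi$ occur in order among the abscissae of $\sigma$, then~$\pi$, then~$\pi'$.
By our assumptions, the first and last abscissae of~$\pi$ differ by at most~$2$, so this sequence has total variation at most $2\beta+2$.
By~(\ref{e-tv}) we have $2|\psi|-1\leq 2\beta+3$, that is, $|\psi|\leq K$. \qed
\end{proof}

Call a multiset~$D$ of directed legal steps {\em tame} if it can be partitioned into closed walks, its length is at most~$2\beta$, and every closed walk formed from its members has winding number in $[-2,2]$.
Let $\Phi(D)$ be the sum of~$\Phi$ over such a partition.

This sum does not depend on the partition.
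Indeed, a partition pairs the incoming steps with the outgoing steps at each grid point.
Changing a pairing by a transposition either splices two closed walks at a common point or splits one into two.
By Lemma~\ref{l-theta}, with $\pi_1$ a single point, this preserves the sum.
It follows that $\Phi(D+D')=\Phi(D)+\Phi(D')$ whenever $D$ and~$D'$ are unions of closed walks and $D+D'$ is tame.
In particular, deleting two opposite steps from a tame multiset does not change~$\Phi$.

\subsection{Boundaries of Vertex Sets}
Each cell $t\in[0,t^+)$ is {\em owned} by the vertex that has the largest end not exceeding~$t$.
For $X\subseteq V$, let $U(X)$ be the set of cells owned by vertices of~$X$.
The maximal intervals of $U(X)$ are the {\em blocks} of~$X$, and $b(X)$ is their number.
Let $\partial X$ be the set of steps along the boundary of $U(X)$, directed so that $U(X)$ is on their left.
It consists of legal closed walks and has length~$2b(X)$.

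The {\em block graph} of~$X$ has the blocks as nodes. Each $x\in X$ gives an edge, possibly a loop, between the blocks containing its two ends.
We say that~$X$ is {\em linked} if this graph is connected. In that case $U(X)$ is connected on the cylinder.
The components of the block graph partition~$X$ into linked sets, called the {\em pieces} of~$X$.

The {\em weight} of a family of linked sets is the sum of $b(A)-1$ over its members~$A$.
Let $\mu(X)$ be the weight of the family of pieces of~$X$. This is the number of edges in a spanning forest of the block graph.

\begin{lemma}\label{l-wind}
If $A$ and~$A'$ are disjoint linked sets, then every closed walk formed from members of $\partial A+\partial A'$ has winding number in $[-2,2]$.
\end{lemma}
\begin{proof}
Take a path of cells from the far left of the cylinder to the far right.
Reroute it inside $U(A)$ between its first and last visits to $U(A)$, and then do the same for $U(A')$.
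It now enters and leaves each of these sets at most once, so $\partial A+\partial A'$ crosses it at most twice in each direction.
The winding number of a closed walk is its signed number of crossings with this path. \qed
\end{proof}

The same argument applies to a single linked set~$A$, so $\partial A$ is tame if $b(A)\leq\beta$.
If every piece~$A$ of~$X$ has $b(A)\leq\beta$, we let $\Phi(X)$ be the sum of $\Phi(\partial A)$ over the pieces.

\begin{lemma}\label{l-merge}
Let~$X$ be the union of a family~${\cal P}$ of disjoint linked sets of weight $q\leq\beta-2$.
Then $\mu(X)\leq q$ and $\Phi(X)=\sum_{A\in{\cal P}}\Phi(A)$.
\end{lemma}
\begin{proof}
If two members $A,A'$ own consecutive cells, replace them by the linked set $A\cup A'$.
As $b(A\cup A')\leq b(A)+b(A')-1$, the weight does not increase.
As $b(A)+b(A')\leq q+2\leq\beta$, Lemma~\ref{l-wind} shows that $\partial A+\partial A'$ is tame.
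Deleting pairs of opposite steps from it gives $\partial(A\cup A')$, so the sum is preserved.
Repeating this operation ends with the pieces of~$X$. \qed
\end{proof}

\begin{lemma}\label{l-small}
Let~$A$ be a linked set with $b(A)\leq\beta$.
If $|A|=1$, or if $A\subseteq(v-n,v)$ for some $v\in V$, then $\Phi(A)=0$.
\end{lemma}
\begin{proof}
If $U(A)$ misses a residue class modulo~$n$, then $\partial A$ does not cross the corresponding row, so all its closed walks have winding number~$0$.
If $A\subseteq(v-n,v)$ then $U(A)\subseteq(v-n,v)\cup(v,v+n)$, which misses the class of~$v$.
Now let $A=\{u\}$. As~$G$ is connected, $(u,u+n)$ contains an end, and so does $(u+n,u+2n)$ unless $u+n$ is the last cell that is owned.
So $U(A)$ misses the class of $u-1$. \qed
\end{proof}

We now relate~$\mu$ to live classes. Let $u<v$ be alike in~$X$.
We call $[u,v]$ and $[u+n,v+n]$ {\em zones} of~$X$, and we call each $w\in V\setminus X$ with $u<w<v$ a {\em filler} of~$X$.
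Let~$\widehat X$ consist of~$X$ and all its fillers.

\begin{lemma}\label{l-hat}
Let $X\subseteq V$.
\begin{enumerate}[(i)]
\item Let $u<v$ be alike in~$X$. No vertex $w\notin X$ has $w-n$ or $w+n$ in $[u,v]$, and every filler between $u$ and~$v$ is adjacent to both.
\item $\mu(\widehat X)\leq\live(X)$.
\item If $X\subseteq X'\subsetneq\widehat X$ and $w=\min(\widehat X\setminus X')$, then $\mu(X'\cup\{w\})\leq\mu(X')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $u$ and~$v$ have a common neighbour, $v-u<2n$.
So at most one of $w-n,w+n$ lies in $[u,v]$, and if one does then~$w$ is adjacent to exactly one of $u,v$, which is impossible.
A filler between $u$ and~$v$ is at distance less than~$n$ from one of them, and hence is adjacent to both.

(ii) Let $u$ and~$v$ be the least and greatest members of a live class.
By~(i), every end in $[u,v]$ or $[u+n,v+n]$ belongs to a vertex of~$X$ or to a vertex between $u$ and~$v$.
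So all vertices in $[u,v]$ give the same edge in the block graph of~$\widehat X$.
Every other vertex of~$\widehat X$ is dead in~$X$ and gives a loop.
Hence there are at most $\live(X)$ distinct edges that are not loops.

(iii) Let $u<w<v$, where $u$ and~$v$ are alike in~$X$.
By~(i) and the choice of~$w$, every end in $[u,w)$ or $[u+n,w+n)$ belongs to~$X'$.
So adding~$w$ extends the blocks containing the ends of~$u$, and may fuse them with the following blocks.
In the block graph this adds an edge parallel to that of~$u$ and may identify nodes. Neither change increases~$\mu$. \qed
\end{proof}

\subsection{Following an Optimal Expression}

\begin{lemma}\label{l-lower}
$\sw(G)\leq\cw(G)+6$.
\end{lemma}
\begin{proof}
Take the tree from Lemma~\ref{l-tree}. Every node~$X$ has $\mu(\widehat X)\leq\live(X)\leq k$, so $\Phi(\widehat X)$ is defined.
We prove by induction that $\Phi(\widehat X)=0$.

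This suffices. At the root we have $U(V)=[0,t^+)$.
So $\partial V$ consists of a walk with winding number~$1$ and front~$\varphi^+$, and the reverse of a walk with winding number~$1$ and front~$\varphi^-$.
As~$\varphi^-$ is not late, $\Phi(V)=0$ means that~$\varphi^+$ is not late.

For leaves we use Lemma~\ref{l-small}. Now let~$X$ have children $Y$ and~$Z$ with $\Phi(\widehat Y)=\Phi(\widehat Z)=0$.

\clm{1}{No zone of~$Y$ meets a zone of~$Z$.}
Let $u<v$ be alike in~$Y$ and let $u'<v'$ be alike in~$Z$.
If $[u,v]$ meets $[u',v']$, then the intersection is an interval between two distinct vertices.
Every $w\in V$ lies outside~$Y$ or outside~$Z$, so by Lemma~\ref{l-hat}(i) this interval contains no number $w\pm n$.
The two vertices are then twins, a contradiction.
If $[u+n,v+n]$ meets $[u',v']$, then an endpoint of one interval lies in the other, which contradicts Lemma~\ref{l-hat}(i).
The remaining cases follow by translation and symmetry.

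\clm{2}{There is a family~${\cal P}$ of pairwise disjoint pieces of $\widehat Y$ and~$\widehat Z$, with union $\widehat Y\cup\widehat Z$, such that $\sum_{A\in{\cal P}}\Phi(A)=0$.}
By Claim~1, no vertex is a filler of both $Y$ and~$Z$.
So each vertex of $\widehat Y\cap\widehat Z$ belongs to one of $Y,Z$ and is a filler of the other.

Suppose that $w\in Z$ lies between vertices $u<v$ that are alike in~$Y$.
Let $x\in\widehat Z$ have an end that is consecutive to an end of~$w$ in the sequence of all ends.
Then that end of~$x$ lies in $[u,v]$ or $[u+n,v+n]$.
By Claim~1, $x$ is not a filler of~$Z$, so $x\in Z$. By Lemma~\ref{l-hat}(i), $u<x<v$.
Repeating this argument shows that the piece of~$\widehat Z$ containing~$w$ lies in $Z\cap(u,v)$.
It therefore lies in~$\widehat Y$ and, by Lemma~\ref{l-hat}(i), in $(v-n,v)$. By Lemma~\ref{l-small} its value of~$\Phi$ is zero.

Discard all such pieces of~$\widehat Z$, and likewise of~$\widehat Y$, and let~${\cal P}$ consist of the remaining pieces.
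Discarded pieces of~$\widehat Z$ lie in~$Z$ and those of~$\widehat Y$ lie in~$Y$, so every vertex is still covered. This proves Claim~2.

\medskip\noindent
The weight of~${\cal P}$ is at most $\live(Y)+\live(Z)$.
Choose a representative of each live class of~$Y$ and of~$Z$, and consider the labelling of~$X$.
Representatives in the same child have distinct labels.
Call $(y,z)\in Y\times Z$ a {\em shared pair} if $y$ and~$z$ are representatives with the same label.

\clm{3}{$\mu(\widehat Y\cup\widehat Z)\leq k+1$ and $\Phi(\widehat Y\cup\widehat Z)=0$.}
We distinguish two cases.

\thmcase{1}{There is no shared pair.}
Then~${\cal P}$ has weight at most~$k$, and we apply Lemma~\ref{l-merge}.

\thmcase{2}{There is a shared pair.}
Let $(y,z)$ be a shared pair, with $y<z$ say. By~$(*)$, $y$ and~$z$ are non-adjacent, so $z-y>n$.
Again by~$(*)$, every neighbour of~$y$ outside~$Y$ is adjacent to~$z$, and every neighbour of~$z$ outside~$Z$ is adjacent to~$y$.
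Such neighbours exist, so $z-y<2n$, and
\begin{equation}\label{e-share}
V\cap(y-n,z-n]\subseteq Y,\qquad V\cap[y+n,z+n)\subseteq Z.
\end{equation}
No edge jumps over either interval, and $G[Y]$ and $G[Z]$ are connected. So all vertices of~$Z$ exceed $z-n$, and all vertices of~$Y$ are less than $y+n$.
In particular, in every shared pair the vertex of~$Y$ is the smaller one.

Let $y^*$ be the least and $z^*$ the greatest vertex in a shared pair.
The intervals on the left of~(\ref{e-share}) for different shared pairs overlap, as do those on the right. Hence~(\ref{e-share}) also holds with $y^*,z^*$ in place of $y,z$.
As~$y^*$ has a neighbour outside~$Y$, it follows that $z^*-y^*<2n$.

Put $\Gamma=[y^*+n,z^*]$. By~(\ref{e-share}), all ends in $\Gamma-n$ belong to~$Y$ and all ends in $\Gamma+n$ belong to~$Z$.
The ends in~$\Gamma$ are right ends of vertices of~$Y$ and left ends of vertices of~$Z$.
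They form $2r$ alternating runs for some $r\geq1$, starting with~$Y$ and finishing with~$Z$.

For each shared pair $(y,z)$ we have $y+n\in\Gamma$.
Two vertices of~$Y$ with right ends in the same run have the same neighbours outside~$Y$, since all ends in $\Gamma-n$ belong to~$Y$.
So there are at most~$r$ shared pairs, and~${\cal P}$ has weight at most $k+r$.

Let $A$ be the piece of~$\widehat Y$ containing~$y^*$ and let $A'$ be the piece of~$\widehat Z$ containing~$z^*$.
Both belong to~${\cal P}$, because $y^*$ is less than every vertex of~$Z$ and $z^*$ is greater than every vertex of~$Y$.
Let $z^\circ$ be the first end in~$\Gamma$ that belongs to~$Z$.
For $t\in[z^\circ,z^*]$, the cell $t-n$ is owned by~$A$, the cell $t+n$ is owned by~$A'$, and~$t$ is owned by one of them.
So the common boundary of $U(A)$ and $U(A')$ contains a path~$\zeta$ that runs upwards through these rows.
It starts on the left side of the cell~$z^\circ$, ends on the left side of the cell~$z^*$, and has length $2r-2$.

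We can therefore write
$$\partial A=\zeta\pi+D,\qquad \partial A'=\zeta^{-1}\pi'+D',$$
where $\zeta\pi$ and $\zeta^{-1}\pi'$ are closed walks and $D,D'$ are unions of closed walks.
The total length of $\zeta,\pi,\pi',D,D'$ is
$$2b(A)+2b(A')-(2r-2)\leq 2(k+r+2)-2r+2\leq 2\beta.$$
By Lemma~\ref{l-wind}, we may apply Lemma~\ref{l-theta} to $\zeta,\pi^{-1},\pi'$. This gives $\Phi(\pi\pi')=\Phi(\zeta\pi)+\Phi(\zeta^{-1}\pi')$.
Moreover, $\pi\pi'+D+D'$ is tame, and deleting pairs of opposite steps from it gives $\partial(A\cup A')$.
Hence $\Phi(A\cup A')=\Phi(A)+\Phi(A')$.

The runs in~$\Gamma$ show that $b(A\cup A')\leq b(A)+b(A')-(2r-1)$.
So replacing $A$ and~$A'$ by their union leaves a family of weight at most $k+r-(2r-2)\leq k+1$.
Lemma~\ref{l-merge} now completes the proof of Claim~3.

\medskip\noindent
It remains to add the other fillers of~$X$.
Let $w\notin X$ be a filler of~$Y$, lying between $u$ and~$v$. As~$w$ is adjacent to both, $u$ and~$v$ are still alike in~$X$. The same holds for~$Z$.
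Hence $X\subseteq\widehat Y\cup\widehat Z\subseteq\widehat X$.

Add the missing vertices of~$\widehat X$ in increasing order.
By Lemma~\ref{l-hat}(iii), $\mu$ stays at most $k+1$.
At each stage the current pieces and the next singleton form a family of weight at most $k+2=\beta-2$.
By Lemmas~\ref{l-merge} and~\ref{l-small}, $\Phi$ stays zero. Thus $\Phi(\widehat X)=0$. \qed
\end{proof}

\section{Sweeping in Polynomial Time}\label{s-alg}

In this section we prove Theorem~\ref{t-words}.
We call the elements of~$L_i$ {\em letters} and the elements of $\prod_iL_i$ {\em words}. Let $m=\max_i|L_i|$ and $N=nm+1$.
Replace $f(W)$ by $Nf(W)$ plus the sum of the ranks of the letters of~$W$ in their chains, and replace~$h$ by $Nh+N-1$.
This does not change the problem, and the new terms can be absorbed into the~$g_i$. From now on,
\begin{equation}\label{e-ties}
\mbox{distinct comparable words have different values of~$f$.}
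\end{equation}

\subsection{Patterns}
A {\em pattern}~$A$ consists of a non-empty cyclic interval $I\subseteq\Z_n$ of {\em free} positions, possibly all of~$\Z_n$, together with a letter~$A_j$ for each position~$j$ that is in~$I$ or next to~$I$.
Its {\em cost} $f(A)$ is the sum of the terms $g_i(A_i,A_{i+1})$ with $\{i,i+1\}\cap I\neq\emptyset$.
Two patterns have the same {\em shape} if they have the same free positions and agree on their other positions.
On the patterns of one shape, $f$ is submodular and satisfies~(\ref{e-ties}).
We write $[A,B]$ for the set of patterns~$W$ of that shape with $A\leq W\leq B$.

A {\em step} moves one free letter to a neighbouring element of its chain.
The {\em height} of a path of steps is the largest cost on it.
A path is {\em rising} if all its steps go up, {\em falling} if they all go down, and {\em monotone} in either case.
We allow a path to repeat a pattern without making a step.

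\begin{lemma}\label{l-mono}
\begin{enumerate}[(i)]
\item From a path between $A$ and some $A'\neq A$ with $f(A')\leq f(A)$, we can obtain in polynomial time a monotone path of no greater height from~$A$ to a cheaper pattern.
\item From a path between the least and the greatest word, we can obtain in polynomial time a rising path between them of no greater height.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let the path be $A=W_0,W_1,\ldots$.
By submodularity and~(\ref{e-ties}), one of $A'\vee A$ and $A'\wedge A$ is cheaper than~$A$.
Let~$\tau$ be least such that $W_\tau\vee A$ or $W_\tau\wedge A$ is cheaper than~$A$. By symmetry we may assume the former.
For $t<\tau$, submodularity gives $f(W_t\vee A)\leq f(W_t)$. Replace the path by $(W_t\vee A)_{t\leq\tau}$.

We now have a sequence that starts at~$A$, stays above~$A$ and ends at a cheaper pattern, and in which each $W_t\vee W_{t+1}$ is at most one step from~$W_t$.
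Suppose that $W_t\not\leq W_{t+1}$ for some~$t$; note that $t\geq1$.
By submodularity and~(\ref{e-ties}), either $W_t\wedge W_{t+1}$ is cheaper than~$W_t$, or $W_t\vee W_{t+1}$ is cheaper than~$W_{t+1}$.
Make the corresponding replacement.
This preserves the properties just listed and lowers the sum of the costs.
After polynomially many replacements the sequence is a rising path.

(ii) Apply the same replacements to the given path. They never affect its first or last word. \qed
\end{proof}

By part~(i), among the patterns reachable from a given pattern at height at most~$h$, there is a {\em unique} cheapest one.

The {\em depth} $e(A)$ is the least~$e$ such that some path of height at most $f(A)+e$ leads from~$A$ to a cheaper pattern. It is infinite if no cheaper pattern exists.
We say that~$A$ {\em contains}~$C$ if every free position of~$C$ is free in~$A$ and the letters of~$C$ agree with those of~$A$. If also $C\neq A$, then~$C$ is a {\em part} of~$A$.
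A path starting at~$C$ can be followed inside~$A$ with the same changes in cost, so $e(A)\leq e(C)$.

A pattern~$A$ is {\em critical} if $e(A)$ is finite and $e(C)>e(A)$ for every part~$C$ of~$A$. By taking a minimal contained pattern of depth at most~$e$, we see that
\begin{equation}\label{e-contain}
\mbox{every pattern of depth at most~$e$ contains a critical one of depth at most~$e$.}
\end{equation}

\subsection{Counting Critical Patterns}
A pattern~$A$ of finite depth is {\em upward} if a rising path of height $f(A)+e(A)$ leads from it to a cheaper pattern.
By Lemma~\ref{l-mono}, every other pattern of finite depth becomes upward when all the chains are reversed.
The next lemma says that a pattern that runs through the region swept by such a path has small depth as well.

\begin{lemma}\label{l-lens}
Let~$A$ be an upward pattern of depth~$e$ with free positions~$I$.
There is a pattern $B\geq A$ of the same shape, with $B\neq A$, such that the following holds.
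Let~$C$ be a pattern with free positions $I'\subseteq I$, where $I'\neq\Z_n$, and let $a,b$ be the positions next to~$I'$ (possibly $a=b$). Suppose that either
\begin{enumerate}[(i)]
\item $A_j<C_j<B_j$ for $j\in I'$, and $C_j\leq A_j$ for $j\in\{a,b\}$; or
\item $A_j\leq C_j<B_j$ for $j\in I'$, and $C_j\geq B_j$ for $j\in\{a,b\}$.
\end{enumerate}
Then $e(C)\leq e$.
\end{lemma}
\begin{proof}
Choose a rising path $A=W_0,\ldots,W_T=B$ of height at most $f(A)+e$ to a cheaper pattern, with~$T$ minimum.
Let $s\in\{T-1,T\}$ and let~$M$ minimise~$f$ on $[A,W_s]$.
For $t\leq s$ we have $f(W_t\vee M)\geq f(M)$, so $f(W_t\wedge M)\leq f(W_t)$.
Thus $(W_t\wedge M)_{t\leq s}$ is a rising path from~$A$ to~$M$ of height at most $f(A)+e$.
By the choice of~$T$ and~(\ref{e-ties}), $A$ is the unique minimiser on $[A,W_{T-1}]$, and~$B$ is the unique minimiser on $[A,B]$.

Let~$i$ be the position of the last step. On $[A,B]$ define
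$$g(W)=\begin{cases}f(W)&\mbox{if }W_i<B_i,\\ f(W)+f(A)-f(B)&\mbox{if }W_i=B_i.\end{cases}$$
Then~$g$ is submodular, $g\geq f(A)$ everywhere, and $g(W_t)\leq f(A)+e$ for all~$t$.
So for every $M\in[A,B]$ and every~$t$,
\begin{equation}\label{e-lens}
g(W_t\wedge M)\leq g(M)+e\quad\mbox{and}\quad g(W_t\vee M)\leq g(M)+e.
\end{equation}

In case~(i), let~$M$ equal~$C$ on~$I'$ and~$A$ elsewhere. Then $M_i<B_i$, so $g=f$ on $[A,M]$ and $f(A)<f(M)$.
By~(\ref{e-lens}), the reverse of $(W_t\wedge M)_t$ is a falling path from~$M$ to~$A$ of height at most $f(M)+e$, and it changes only positions in~$I'$.
Make the same changes in~$C$.
The letters of~$C$ at $a$ and~$b$ are no larger than those of~$M$.
So, by submodularity of the two boundary terms, at every moment the cost has risen by no more than it has on the path from~$M$.
Hence $e(C)\leq e$.

In case~(ii), let~$M$ equal~$C$ on~$I'$ and~$B$ elsewhere. Then $f(B)<f(M)$, and $f(W)-f(M)\leq g(W)-g(M)$ for all $W\in[M,B]$.
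By~(\ref{e-lens}), $(W_t\vee M)_t$ is a rising path from~$M$ to~$B$ of height at most $f(M)+e$.
The letters of~$C$ at $a$ and~$b$ are no smaller than those of~$M$, so we can transfer this path to~$C$ in the same way. \qed
\end{proof}

\begin{lemma}\label{l-count}
There are at most $2nm^2$ critical patterns of any given shape and depth.
\end{lemma}
\begin{proof}
By symmetry it suffices to show that the set~${\cal A}$ of upward critical patterns of the given shape and of depth~$e$ has at most $nm^2$ members.
Renumber the free positions as $1,\ldots,\ell$.

\clm{1}{If $A,A'\in{\cal A}$ agree on $[p,q]$, where $1<p\leq q<\ell$, then we cannot have both $A'_{p-1}>A_{p-1}$ and $A'_{q+1}>A_{q+1}$.}
Take~$B$ for~$A$ from Lemma~\ref{l-lens}.
Then $B_j>A_j$ at every free position. Otherwise a maximal run of positions with $B_j>A_j$ gives a part of~$A$ to which case~(ii) applies, although~$A$ is critical.

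Suppose that both inequalities hold.
Call a position~$j$ an {\em exit} if $A'_j\leq A_j$ or $A'_j\geq B_j$.
Let~$b$ be the first exit after~$q$ and~$a$ the last exit before~$p$, reading positions modulo~$n$.
These exist, since $A$ and~$A'$ agree on $[p,q]$ and on the positions that are not free.

If $A'_b\leq A_b$ then $b>q+1$, and case~(i) applies to the part of~$A'$ with free positions $(q,b)$.
This part has depth at most~$e$, although~$A'$ is critical.
So $A'_b>A_b$ and $A'_b\geq B_b$, and the same holds at~$a$.
In particular, $b$ is free and is not congruent to a member of $[p,q]$, so $b-n\leq a$.
Hence the positions in $(a,b)$ are the free positions of a part of~$A'$.
Case~(ii) applies to this part, a contradiction. This proves Claim~1.

\medskip\noindent
Let $P(p,q)$ be the number of distinct restrictions of members of~${\cal A}$ to $[p,q]$.
Fix one restriction, and consider the pairs $(x,y)$ of letters that extend it at $p-1$ and $q+1$ in some member of~${\cal A}$.
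By Claim~1, these pairs can be listed with $x$ non-decreasing and~$y$ non-increasing.
So their number is at most the number of values of~$x$, plus the number of values of~$y$, minus~$1$.
Summing over all restrictions gives
$$P(p-1,q+1)-P(p-1,q)\leq P(p,q+1)-P(p,q).$$
It follows that $P(1,q+1)-P(1,q)\leq P(q,q+1)\leq m^2$ for every $q<\ell$.
Therefore $|{\cal A}|=P(1,\ell)\leq nm^2$. \qed
\end{proof}

There are $O(n^2m^2)$ shapes, and every finite depth is at most the largest cost.
So the total number of critical patterns is polynomial.

\subsection{Finding the Critical Patterns}
A {\em rule} is a critical pattern~$C$ together with a monotone path of height $f(C)+e(C)$ from~$C$ to a cheaper pattern.
If~$W$ contains~$C$ and $f(W)+e(C)\leq h$, then following this path inside~$W$ is a {\em reduction at height~$h$}.
A reduction lowers the cost, so every sequence of reductions has polynomial length.

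By~(\ref{e-ties}), the critical patterns of depth~$0$ are those with one free position that admit a step to a cheaper pattern.
We store every such step as a rule.
For each critical pattern of positive depth we will store one rule.

\begin{lemma}\label{l-complete}
We can compute all critical patterns, with their depths and rules, in polynomial time.
\end{lemma}
\begin{proof}
Let $e\geq1$, and suppose that we know the rules of depth less than~$e$. In this proof, reductions use only these rules.
We first show that every critical pattern of depth~$e$ arises from two overlapping rules.

Let~$A$ be such a pattern. Put $\lambda=f(A)$ and $h=\lambda+e$; all reductions are at height~$h$.
Let~${\cal C}$ be the set of patterns reachable from~$A$ at height at most~$h$.
Call $W\in{\cal C}$ {\em high} if $f(W)>\lambda$.
A high pattern~$W$ has depth at most $h-f(W)<e$, since it can reach~$A$. By~(\ref{e-contain}) it admits a reduction.

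An {\em outcome} of $W\in{\cal C}$ is a pattern obtained by starting from~$W$ and making reductions for as long as the current pattern is high.
Every member of~${\cal C}$ has an outcome, and a member that is not high is its own only outcome.

\clm{1}{Some high pattern has both~$A$ and a different pattern as outcomes.}
Take a shortest path in~${\cal C}$ from~$A$ to a cheaper pattern, and stop it at the first pattern after~$A$ that is not high.
As $e\geq1$, the pattern that follows~$A$ is high.
Of two consecutive patterns on this path, the costlier is therefore high and reduces to the other by a rule of depth~$0$. So the two have a common outcome.
The only outcome of the first pattern is~$A$, and that of the last is not~$A$. Claim~1 follows.

\medskip\noindent
Choose a cheapest pattern~$Z$ as in Claim~1.
It has reductions to patterns $Z_1$ and~$Z_2$ such that~$A$ is an outcome of~$Z_1$ and some other pattern is an outcome of~$Z_2$.
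By the choice of~$Z$, the pattern~$A$ is the only outcome of~$Z_1$ and is not an outcome of~$Z_2$.
Let $C_1,C_2$ be the critical patterns used in these two reductions, and let~$I'$ be the union of their sets of free positions.

\clm{2}{$I'$ is the set of all free positions of~$Z$.}
Suppose not. We distinguish two cases.

\thmcase{1}{No free position of either of $C_1,C_2$ is a position of the other.}
Then the two reductions commute, so $Z_1$ and~$Z_2$ reduce to a common pattern~$Z_3$.
As~$Z_1$ contains~$C_2$, its depth is less than~$e$. So $Z_1\neq A$, and~$Z_1$ is high.
Hence~$A$ is an outcome of~$Z_3$, and $f(Z_2)>f(Z_3)\geq\lambda$.
Thus~$A$ is an outcome of~$Z_2$, a contradiction.

\thmcase{2}{A free position of one of $C_1,C_2$ is a position of the other.}
Then~$I'$ is an interval, so it is the set of free positions of a part of~$Z$.
Let ${\cal D}\subseteq{\cal C}$ consist of the patterns reachable from~$Z$ at height at most~$h$ by steps in~$I'$.
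It contains $Z_1$ and~$Z_2$.
By Lemma~\ref{l-mono}, applied to this part, ${\cal D}$ has a unique cheapest member~$Z_3$.
By~(\ref{e-contain}), also applied to this part, every high member of~${\cal D}$ other than~$Z_3$ has a reduction that stays in~${\cal D}$.

Such reductions lead from~$Z_1$ either to~$A$ or to~$Z_3$, with~$Z_3$ high in the latter case.
If $A\in{\cal D}$ then $A=Z_3$, since otherwise the part of~$A$ with free positions~$I'$ would have depth at most~$e$.
In both cases $f(Z_3)\geq\lambda$ and~$A$ is an outcome of~$Z_3$.
All other members of~${\cal D}$ are then high, so reductions lead from~$Z_2$ to~$Z_3$.
Thus~$A$ is an outcome of~$Z_2$, a contradiction. This proves Claim~2.

\medskip\noindent
By Claim~2, $Z$ is determined by $C_1$ and~$C_2$. We therefore proceed as follows.
Take every ordered pair of known rules whose letters agree on their common positions and whose free positions together form an interval, and let~$Z$ be their union.
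Take every integer~$\lambda$ with $0\leq\lambda<f(Z)$ for which both rules give reductions of~$Z$ at height $\lambda+e$.
After each of these two reductions, keep reducing at this height until the cost is at most~$\lambda$, and abandon the attempt if this is impossible.

Suppose that the results $A,A'$ satisfy $f(A)=\lambda$ and $A'\neq A$.
Then we have a path from~$A$ through~$Z$ to~$A'$ of height at most $\lambda+e$.
We record~$A$ as a {\em candidate}, together with the monotone path given by Lemma~\ref{l-mono}(i).

Every candidate has depth at most~$e$, and we have shown that every critical pattern of depth~$e$ is a candidate.
Discard each candidate that contains a known critical pattern or has another candidate as a part.
By~(\ref{e-contain}), exactly the critical patterns of depth~$e$ remain. We keep one path for each.
By Lemma~\ref{l-count}, each stage takes polynomial time, and there are polynomially many stages. \qed
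\end{proof}

\noindent
{\em Proof of Theorem~\ref{t-words}.}
We may assume that the least and the greatest word have cost at most~$h$.
Compute all rules by Lemma~\ref{l-complete}, and reduce each of these two words at height~$h$ for as long as possible.
By~(\ref{e-contain}), each result is the cheapest word reachable from its starting word at height at most~$h$.
This cheapest word is unique, so the required path exists if and only if the two results are equal.
In that case the reductions give such a path of polynomial length, and Lemma~\ref{l-mono}(ii) makes it rising. \qed

\section{The Main Results}\label{s-main}

We now combine the results of Sections~\ref{s-lower} and~\ref{s-alg}.

\begin{lemma}\label{l-sweep}
Let~$G$ be as in Section~\ref{s-fronts}. In polynomial time we can compute $\sw(G)$ and an ordering of~$V$ in which every initial segment~$X$ has $\live(X)\leq\sw(G)-1$.
\end{lemma}
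\begin{proof}
The cost of a front is a sum of convex functions of differences of consecutive coordinates, so it is submodular.
As $\varphi^-$ and~$\varphi^+$ have minimum cost, replacing~$\varphi$ by $(\varphi\vee\varphi^-)\wedge\varphi^+$ does not increase its cost.
So we may confine $\varphi_i$, for $0\leq i<n$, to the chain $L_i=[\varphi_i^-,\varphi_i^+]\setminus\{d_i\}$, which has $O(n)$ elements.
The cost is convex in each coordinate, so any change of one coordinate can be made by steps in~$L_i$ without raising the maximum cost.

Apply Theorem~\ref{t-words} with $g_i(x,y)=\max\{x-y,0\}$ for $i<n-1$ and $g_{n-1}(x,y)=\max\{x-y+1,0\}$, for $h=1,2,\ldots$ in turn.
This gives $\sw(G)$ and a rising path from $\varphi^-$ to~$\varphi^+$ of that height.
Along this path $V\cap S(\varphi)$ grows from $\emptyset$ to~$V$ by at most one vertex at a time, and we apply Lemma~\ref{l-front}. \qed
\end{proof}

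Theorem~\ref{t-sweep} follows from Lemmas~\ref{l-order}, \ref{l-lower} and~\ref{l-sweep}. We can now prove our main result.

\medskip\noindent
{\bf Theorem~\ref{t-main} (restated).}
{\em There is a polynomial-time algorithm that, given a unit interval graph~$G$, constructs a linear expression of~$G$ with at most $\cw(G)+8$ labels.}

\begin{proof}
Let~$G'$ be obtained from~$G$ by keeping one vertex from each class of twins.
Every component of~$G'$ is a single vertex, or has at least three vertices and no twins, and its clique-width is at most $\cw(G)$.
Order the larger components by Lemma~\ref{l-sweep}, and concatenate the orderings of all components.
By Lemma~\ref{l-lower}, every initial segment has at most $\cw(G)+5$ live classes in~$G'$.

Now insert the deleted twins of each vertex directly after it.
An initial segment of the new ordering consists of complete twin classes and part of one further twin class.
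The complete classes contribute at most $\cw(G)+5$ live classes, and the partial one contributes at most one more.
Lemma~\ref{l-order} gives a linear $(\cw(G)+8)$-expression. \qed
\end{proof}

\section{Concluding Remarks}\label{s-con}

We have shown that the clique-width and the linear clique-width of a unit interval graph lie in a window of nine consecutive integers that can be found in polynomial time.
Thus the hardness of additive approximation proved in~\cite{FRRS09} does not extend to this class, unless ${\sf P}=\NP$.
We close with three directions for further work.

\medskip\noindent
{\em 1. Determine whether the clique-width of a unit interval graph can be computed exactly in polynomial time.}

\medskip\noindent
We have not tried to minimise the constant~$8$.
Removing it altogether requires an exact account of the labels that can be saved by building parts of the graph separately.
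On the other hand, by Theorem~\ref{t-main} a hardness proof would have to distinguish values that differ by at most~$8$.

\medskip\noindent
{\em 2. Extend Theorem~\ref{t-main} to other classes of unbounded clique-width.}

\medskip\noindent
Natural candidates are bipartite permutation graphs, the other minimal class in~\cite{Lo11}, and claw-free chordal graphs.
The latter contain all line graphs of trees, so linear expressions will no longer suffice.

\medskip\noindent
{\em 3. Find a faster algorithm for the sweep number.}

\medskip\noindent
Our algorithm lists all critical patterns, and the degree of its running time is large.
The cost of a front is much more special than the functions allowed in Theorem~\ref{t-words}, and it would be interesting to exploit this.

\end{document}
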